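\documentclass[11pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The depth of decomposable cobordisms]{Legendrian Satellites and the Depth of Decomposable Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bands of a smooth ribbon disk can all be attached at the same time. We prove that this rearrangement principle fails for decomposable Lagrangian cobordisms, and that it fails by an arbitrarily large amount. For every $n\geq 1$, we construct a Legendrian knot that is obtained from a standard unlink by $n$ rounds of simultaneous $1$-handles forming a disk, but by no fewer. In particular, a decomposably slice knot need not be strongly decomposably slice, which answers a question of Breen. The same holds for concordances out of any Legendrian knot with a graded augmentation. The examples are built from iterated satellites, and the obstruction comes from maps of Chekanov--Eliashberg algebras that are trivial on homology but injective on augmentations.
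\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Most explicit Lagrangian cobordisms between Legendrian links in the standard contact $\R^3$ are \textbf{decomposable}: they are assembled from Legendrian isotopies, $0$-handles, and $1$-handles \cite{BST,DR,EHK}. Decomposability is the Lagrangian counterpart of the ribbon condition. This paper shows that a basic fact of smooth Morse theory, namely that handles of the same index may be attached simultaneously, has no such counterpart.

We first fix the language. Write $\Upsilon$ for the maximal Legendrian unknot. A $0$-handle adds a split copy of $\Upsilon$ to a front, and a $1$-handle replaces a right cusp and a facing left cusp by two parallel strands. All cobordisms in this paper are orientable.

\begin{definition}\label{def:depth}
A Legendrian link $\Gamma_+$ is obtained from $\Gamma_-$ by a \textbf{round} if, after Legendrian isotopies, the front of $\Gamma_+$ arises from that of $\Gamma_-$ by $1$-handles in finitely many disjoint disks. Equivalently, $\Gamma_+$ is the result of Legendrian surgery on $\Gamma_-$ along disjoint Legendrian arcs.

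Suppose that there is a decomposable concordance from a knot $\Lambda_-$ to a knot $\Lambda_+$. The \textbf{depth} of the pair, written $\depth(\Lambda_-,\Lambda_+)$, is the least $d$ such that some concordance from $\Lambda_-$ to $\Lambda_+$ consists of $0$-handles followed by $d$ rounds.
\end{definition}

The depth is finite, since an unknot may be created at the outset and kept in a distant ball until it is needed. The minimum is taken over \emph{all} decomposable concordances between the two knots, with no restriction on the number of handles or on the smooth isotopy class.

A knot $\Lambda$ is \textbf{decomposably slice} if there is a decomposable concordance from $\Upsilon$ to $\Lambda$. Following Breen \cite[Definition~2.5]{Breen}, it is \textbf{strongly decomposably slice} if $\depth(\Upsilon,\Lambda)\leq 1$. Cobordisms with a single round are those described by the Legendrian handle graphs of Sabloff, Vela-Vick, and Wong \cite{SVW}. The following question is raised in \cite{Breen}; compare \cite[Remark~2.7]{SVW}.

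\begin{question}\label{q:main}
Does decomposable imply strongly decomposable? In particular, is every decomposably slice Legendrian knot strongly decomposably slice?
\end{question}

There are positive results once stabilization is permitted. Etnyre and Leverson \cite{EL} realize any ribbon cobordism by a single round after stabilizing its ends. Breen \cite{Breen} shows that for a regular concordance from $\Upsilon$ to $\Lambda$, one stabilization of each end is enough to obtain a concordance with a single round. Without stabilization, we show that the answer is negative and that every depth occurs.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a Legendrian knot of rotation number zero whose Chekanov--Eliashberg algebra has a $\Z$-graded augmentation to $\Z/2$. For every $n\geq 1$, there is a Legendrian knot $\Lambda_n$ that admits a decomposable concordance from $\Lambda$ and satisfies
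\[ \depth(\Lambda,\Lambda_n)=n. \]
\end{theorem}

Taking $\Lambda=\Upsilon$, we obtain:

\begin{corollary}\label{cor:slice}
For every $n\geq 1$, there is a decomposably slice Legendrian knot whose decomposable slice disks all require at least $n$ rounds. In particular, there are infinitely many decomposably slice knots that are not strongly decomposably slice, and the relation of strongly decomposable concordance is not transitive.
\end{corollary}

Theorem~\ref{thm:main} comes from iterating a satellite construction, whose properties form our second theorem. Let $\A(K)$ be the Chekanov--Eliashberg differential graded algebra (DGA) of $K$ over $\F=\Z/2$, and let $\Aug(K)$ be its set of homotopy classes of $\Z$-graded augmentations.

\begin{definition}\label{def:ghost}
A DGA map is a \textbf{ghost} if it sends every cycle to the sum of a constant and a boundary.
\end{definition}

\begin{theorem}\label{thm:ghost}
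Let $K$ be a Legendrian knot of rotation number zero with $\Aug(K)\neq\emptyset$. There is a Legendrian knot $\Theta(K)$ of rotation number zero with $\Aug(\Theta(K))\neq\emptyset$ such that:
\begin{enumerate}
\item $\Theta(K)$ is obtained from the split link $K\sqcup\Upsilon\sqcup\Upsilon$ by one round of two $1$-handles; and
\item for each $\varepsilon\in\Aug(\Theta(K))$, there is a graded ghost $\pi:\A(\Theta(K))\to\A(K)$ such that $\pi^*:\Aug(K)\to\Aug(\Theta(K))$ is injective and has $\varepsilon$ in its image.
\end{enumerate}
\end{theorem}

The connection between the two theorems is as follows. Undoing a round amounts to setting finitely many cycles in the DGA equal to $1$. A ghost turns all cycles into constants, so it factors through any round that is compatible with a given augmentation. A composite of $d$ ghosts then factors through $d$ rounds. Since our ghosts are injective on augmentations, the link at the bottom of those rounds must still have many augmentations.

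\begin{remark}
Recent work has separated decomposable cobordisms from larger classes. Dimitroglou Rizell and Golovko constructed non-regular concordances, first between stabilized knots \cite{DRG1} and then between fillable ones \cite{DRG2}; see also \cite{Guadagni}. Casals \cite{Casals} proved that the regular concordance proposed by Cornwell, Ng, and Sivek \cite{CNS} is not decomposable. The obstructions in those papers vanish for every decomposable concordance, so they do not bear on Question~\ref{q:main}.
\end{remark}

\begin{remark}
Depth is invisible to smooth topology, and it is destroyed by stabilization. Indeed, decomposable concordances are regular \cite{CET}. For $\Lambda=\Upsilon$, Breen's theorem therefore gives $\depth(S_\pm\Upsilon,S_\pm\Lambda_n)\leq 1$ for all $n$.
\end{remark}

\begin{remark}
Three ingredients have antecedents elsewhere. That a $1$-handle sets a cycle equal to $1$ goes back to \cite[Theorem~1.1]{DR} and \cite{EHK}; we prove the version we need directly from fronts. The effect of a Reeb push-off in Lemma~\ref{lem:two-copy} is a DGA form of the doubling trick from microlocal sheaf theory and wrapped Fukaya categories \cite{Guillermou,GPS}. Bounding the number of steps in a construction by composing homologically trivial maps is modeled on the ghost lemma of homological algebra \cite{Kelly,Christensen}.
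\end{remark}

Section~\ref{sec:background} sets up a calculus of fronts and recalls the Chekanov--Eliashberg algebra. In Section~\ref{sec:rounds}, we compute the effect of a round and derive the obstruction, Proposition~\ref{prop:bound}. Section~\ref{sec:shield} produces ghosts from a two-component satellite. We convert that link into a knot and prove both theorems in Section~\ref{sec:knots}. Section~\ref{sec:genus} treats fillings of positive genus and records what remains open.

\section{Background and Foundations}
\label{sec:background}

Our arguments are combinatorial. The outside results that enter the proofs are the standard properties of the Chekanov--Eliashberg algebra listed below and the formula for the $2$-copy recalled in Section~\ref{ssec:two-copy}.

\subsection{Fronts as Words}

Number the strands of a front from top to bottom, and read the front from left to right as a word. The letter $l_i$ is a left cusp creating strands $i$ and $i+1$, the letter $r_i$ is a right cusp joining them, and $\sigma_i$ is a crossing between them. We write $1$ for a trivial tangle, and we use equality for Legendrian isotopy relative to the boundary. Besides planar isotopies, such as $l_1l_3=l_1l_1$ and $r_1r_1=r_3r_1$, we have the Reidemeister moves
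\begin{gather*}
l_i\sigma_{i+1}r_i=1=l_{i+1}\sigma_ir_{i+1},\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\\
l_{i+1}\sigma_i\sigma_{i+1}=l_i,\quad l_i\sigma_{i+1}\sigma_i=l_{i+1},\quad
\sigma_{i+1}\sigma_ir_{i+1}=r_i,\quad \sigma_i\sigma_{i+1}r_i=r_{i+1}.
\end{gather*}
A $1$-handle is the replacement $r_il_i\rightsquigarrow 1$. Its inverse is called a \textbf{pinch}.

\begin{lemma}\label{lem:words}
The following hold up to isotopy.
\begin{enumerate}
\item The tangle $\sigma_2r_1r_1$ is obtained from $r_1r_1$ by a $1$-handle.
\item The tangle $\sigma_1^2$ is obtained from $\sigma_1$ by a $1$-handle.
\item Let $X=l_1l_3\sigma_2\sigma_4\sigma_3\sigma_5\sigma_4$, with two incoming strands. Then
\[ Xr_1r_1=r_1l_1\qquad\text{and}\qquad X\sigma_2r_1r_1=1. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $r_1r_1=r_1(l_1\sigma_2r_1)r_1\rightsquigarrow\sigma_2r_1r_1$. For (2),
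\[ \sigma_1=(l_1\sigma_2r_1)\sigma_1(l_1\sigma_2r_1)=l_1\sigma_2\sigma_3\,r_1l_1\,\sigma_2r_1
\rightsquigarrow l_1\sigma_2\sigma_3\sigma_2r_1, \]
and the last word equals $l_1\sigma_3\sigma_2\sigma_3r_1=\sigma_1(l_1\sigma_2r_1)\sigma_1=\sigma_1^2$. For (3),
\begin{align*}
Xr_1r_1&=l_1l_3\sigma_2(\sigma_4\sigma_5\sigma_3\sigma_4r_3)r_1=l_1l_3\sigma_2r_5r_1=r_1l_1(l_1\sigma_2r_1)=r_1l_1,\\
X\sigma_2r_1r_1&=l_1(l_3\sigma_4\sigma_3)\sigma_2\sigma_5(\sigma_3\sigma_4r_3)r_1=l_1\sigma_2(l_4\sigma_5r_4)r_1=1.\qedhere
\end{align*}
\end{proof}

As in \cite{GSY}, we write $\Sigma(K,\Pi)$ for the \textbf{Legendrian satellite} of a knot $K$ by the closure in $J^1S^1$ of an $m$-stranded tangle $\Pi$. Its front is drawn by taking $m$ vertically shifted copies of the front of $K$ and inserting $\Pi$. Isotopies of the closure of $\Pi$ induce isotopies of the satellite \cite{NT}.

\subsection{The Chekanov--Eliashberg Algebra}
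\label{ssec:dga}

The DGA $\A(\Gamma)$ of a Legendrian link is the free unital $\F$-algebra on the Reeb chords \cite{Chekanov}. Its generators can be ordered so that the differential of each involves only earlier ones. An integer-valued Maslov potential $\mu$ gives it a $\Z$-grading. We disregard the grading unless an object is called \textbf{graded}.

A front is \textbf{simple} if it has the form $v\,r_1\cdots r_1$, where $v$ has no right cusps. The DGA of a simple front has the following description \cite{Ng,Sivek}. It is generated by the crossings and the right cusps. A right cusp has degree $1$, and a crossing $\sigma_k$ has degree $\mu(k)-\mu(k+1)$, computed just to its left.

After each initial segment of $v$, there are elements $w_{ij}$ for $i<j$, defined recursively. A left cusp $l_k$ renumbers the old entries and sets $w_{k,k+1}=1$, with all other new entries equal to zero. A crossing $\sigma_k$ with generator $a$ sets $w'_{k,k+1}=0$ and, for $i<k$ and $j>k+1$,
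\begin{equation}\label{eq:recursion}
\begin{aligned}
w'_{ik}&=w_{i,k+1}+w_{ik}a, &\qquad w'_{i,k+1}&=w_{ik},\\
w'_{k+1,j}&=w_{kj}+aw_{k+1,j}, & w'_{kj}&=w_{k+1,j}.
\end{aligned}
\end{equation}
The other entries are unchanged. The differential is
\[ \partial a=w_{k,k+1},\qquad \partial e=1+w_{2i-1,2i}, \]
where $a$ is a crossing $\sigma_k$ and $w$ is taken just before it, while $e$ is the $i$th right cusp and $w$ is taken at the end of $v$. Induction on \eqref{eq:recursion} gives
\begin{equation}\label{eq:dw}
\partial w_{ij}=\sum_{i<k<j}w_{ik}w_{kj}.
\end{equation}
In particular, each $w_{i,i+1}$ is a cycle.

\subsection{Homotopies and Augmentations}
\label{ssec:homotopy}

A \textbf{homotopy} between DGA maps $g,g':\A\to\B$ is a linear map $h$ satisfying
\[ h(yz)=h(y)g'(z)+g(y)h(z),\qquad g+g'=\partial h+h\partial. \]
In the graded case, $h$ has degree $1$. It suffices to check the second equation on generators. We write $\simeq$ for the equivalence relation generated by homotopies; it is compatible with composition on both sides.

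When $\A$ is the DGA of a link, we may prescribe $g$ and the values of $h$ on generators freely. The rule
\begin{equation}\label{eq:homotope}
g'(a)=g(a)+\partial h(a)+h(\partial a),
\end{equation}
applied to the generators in order, then defines a DGA map homotopic to $g$. Indeed, $\partial g'(a)=g(\partial a)+\partial h(\partial a)=g'(\partial a)$ by induction.

An \textbf{augmentation} is a DGA map to $\F$. For a graded DGA $\A$, let $\Aug(\A)$ be the set of graded augmentations modulo $\simeq$. This set is finite for the DGA of a link. Homotopic augmentations agree on cycles. A graded map $g$ induces a pullback $g^*$ on $\Aug$, which depends only on the homotopy class of $g$.

\begin{lemma}\label{lem:crossings}
Let $\mathcal D\subset\A(\Gamma)$ be the sub-DGA generated by the crossings of a simple front with a Maslov potential. Restriction identifies $\Aug(\Gamma)$ with the set of classes in $\Aug(\mathcal D)$ that take the value $1$ on each final $w_{2i-1,2i}$. In particular, adding a split copy of $\Upsilon$ does not change $\Aug$.
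\end{lemma}

\begin{proof}
Graded augmentations and graded homotopies to $\F$ vanish on right cusps. An augmentation of $\mathcal D$ therefore extends, uniquely, exactly when it is $1$ on the cycles $w_{2i-1,2i}$, and this condition is homotopy invariant. A homotopy between two such augmentations extends by zero, because $h(\partial e)=0$ for degree reasons. For the last claim, draw $\Upsilon$ above the given front.
\end{proof}

\subsection{Colors}
\label{ssec:colors}

A \textbf{coloring} of a link is a partition into sublinks, called colors. A Reeb chord has a \textbf{type} $(s,t)$, given by the colors of its two ends. It is \textbf{pure} if $s=t$ and \textbf{mixed} otherwise. A word has type $(s_0,s_m)$ if its letters have types $(s_0,s_1),(s_1,s_2),\dots,(s_{m-1},s_m)$. The empty word has type $(s,s)$ for every $s$. An element has type $(s,t)$ if all of its words do. We use the following standard facts \cite{Chekanov,Mishachev,Ng}.

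\begin{itemize}
\item The differential preserves types. The quotient of $\A(\Gamma)$ by the mixed chords is the free product of the DGAs of the colors.
\item A Legendrian isotopy induces a stable tame isomorphism, and hence a homotopy equivalence of DGAs. This map preserves types, and it is graded when a Maslov potential is carried along. The map it induces on the DGA of each color is again a homotopy equivalence.
\end{itemize}

In a simple front, \eqref{eq:recursion} shows that the type of $w_{ij}$ is given by the colors of strands $i$ and $j$.

Let $K$ be one of the colors. For $z$ of type $(K,K)$, let $z|_K\in\A(K)$ be the result of deleting all words that contain a mixed chord. Given a choice $\eta$ of augmentations of the other colors, let
\[ \pi_\eta:\A(\Gamma)\to\A(K) \]
be the DGA map that fixes the pure chords of $K$, kills the mixed chords, and applies $\eta$ to the rest. If $z$ has type $(K,K)$, then $\pi_\eta(z)=z|_K$.

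\section{An obstruction from rounds of handles}
\label{sec:rounds}

In this section, we prove that a long chain of ghosts forces a large number of rounds. Call a round \textbf{graded} if its two ends carry Maslov potentials that agree outside the disks containing the handles. In a sequence of graded rounds, each intermediate link carries a single potential.

\begin{proposition}\label{prop:bound}
Let $K_0,\dots,K_m$ be Legendrian knots of rotation number zero. Suppose that for $1\leq j\leq m$, every class in $\Aug(K_j)$ lies in the image of $\pi^*$ for some graded ghost $\pi:\A(K_j)\to\A(K_{j-1})$ with $\pi^*$ injective. If $K_m$ is obtained by at most $m$ graded rounds from a link $\Gamma$ with $\Aug(\Gamma)\neq\emptyset$, then
\[ |\Aug(\Gamma)|\geq|\Aug(K_0)|. \]
\end{proposition}

The proof has three steps:
\begin{enumerate}
\item move all of the handles in a round to the right edge of a simple front;
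\item write down a DGA map for the round and find its universal property; and
\item factor one ghost through each round.
\end{enumerate}

\subsection{A normal form for a round}

\begin{lemma}\label{lem:normal}
If $\Gamma_+$ is obtained from $\Gamma_-$ by a round of $k$ handles, then they have simple fronts
\[ \Gamma_-=v\,r_1\cdots r_1,\qquad \Gamma_+=v\,\sigma_{i_1}\cdots\sigma_{i_k}\,r_1\cdots r_1. \]
Here each $i_j$ is even, and the \textbf{blocks} of strands $\{i_j-1,i_j,i_j+1,i_j+2\}$ are disjoint. If the round is graded, then the potentials agree on $v$ and the new crossings have degree $0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:words}(3), we may assume that the fronts agree except at $k$ places, where $\Gamma_-$ has the subword $r_1r_1$ and $\Gamma_+$ has $\sigma_2r_1r_1$, up to a shift of indices. Reidemeister moves pass either of these subwords across a neighboring strand, creating the same four crossings in both cases. A single right cusp may also be passed across a strand. Raise each of the subwords, and each remaining right cusp, to the top of the diagram, and then slide it to the far right. This gives the stated fronts.

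Every strand of $X$ is connected within $X$ to one of the four ends of the tangle in Lemma~\ref{lem:words}(3). So in the graded case, the potentials agree on $X$, and hence on $v$. In a block, the first strand meets the second at a cusp of $\Gamma_-$ and meets the third at a cusp of $\Gamma_+$. The second and third strands therefore have equal potential.
\end{proof}

\subsection{The map associated to a round}

Fix fronts as in Lemma~\ref{lem:normal}. In a given block, relabel the strands $1,2,3,4$, and take the elements $w_{ij}$ at the end of $v$. Let $e$ and $f$ be the upper and lower right cusps of the block, and let $x$ be its new crossing. By \eqref{eq:recursion}, the differentials $\partial_\pm$ of $\A(\Gamma_\pm)$ satisfy
\begin{equation}\label{eq:block}
\begin{aligned}
\partial_-e&=1+w_{12}, &\quad \partial_+e&=1+w_{13}+w_{12}x, &\quad \partial_+x&=w_{23},\\
\partial_-f&=1+w_{34}, & \partial_+f&=1+w_{24}+xw_{34}.
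\end{aligned}
\end{equation}
On generators outside the blocks, the two differentials agree and do not involve any $x$, $e$, or $f$. Define an algebra map $\Phi:\A(\Gamma_+)\to\A(\Gamma_-)$ by fixing the generators outside the blocks and setting, in each block,
\begin{equation}\label{eq:Phi}
\Phi(x)=1+w_{13}+ew_{23},\qquad \Phi(e)=e\,\Phi(x),\qquad \Phi(f)=f+w_{14}+ew_{24}.
\end{equation}

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is a DGA map. If the round is graded, then $\Phi$ is graded and has the following properties.
\begin{enumerate}
\item The map $\Phi^*:\Aug(\Gamma_-)\to\Aug(\Gamma_+)$ is injective.
\item Let $g:\A(\Gamma_+)\to\B$ be a graded DGA map such that $g(w_{12})$ is homologous to $1$ in every block. Then $g\simeq\bar g\circ\Phi$ for a graded DGA map $\bar g:\A(\Gamma_-)\to\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using \eqref{eq:dw}, we compute
\begin{align*}
\partial_-\Phi(x)&=w_{12}w_{23}+(1+w_{12})w_{23}=w_{23},\\
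\partial_-\Phi(e)&=(1+w_{12})\Phi(x)+ew_{23}=1+w_{13}+w_{12}\Phi(x),\\
\partial_-\Phi(f)&=1+w_{34}+w_{12}w_{24}+w_{13}w_{34}+(1+w_{12})w_{24}+ew_{23}w_{34}\\
&=1+w_{24}+\Phi(x)w_{34}.
\end{align*}
Thus $\Phi$ is a DGA map. In the graded case, $w_{ij}$ has degree $\mu(i)-\mu(j)-1$, and the potentials in a block have the form $p+1,p,p,p-1$. It follows that $\Phi$ preserves degrees.

The map $\Phi$ is the identity on the sub-DGA $\mathcal D$ generated by the crossings of $v$. So $\Phi^*$ followed by restriction to $\mathcal D$ is injective by Lemma~\ref{lem:crossings}, which proves (1).

For (2), we treat all blocks at once; no formula below involves the generators $x,e,f$ of two different blocks. Write $W_{ij}=g(w_{ij})$, and choose $b\in\B$ of degree $1$ with $\partial b=1+W_{12}$. Put $s=g(e)+b\,g(x)$. Then
\[ \partial s=g(x)+1+W_{13}+bW_{23}. \]
Set $h(x)=s$ and $h(e)=bs$, and let $h$ vanish on all other generators. Formula \eqref{eq:homotope} produces a map $g'\simeq g$ that agrees with $g$ outside the blocks and satisfies
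\begin{align*}
g'(x)&=g(x)+\partial s=1+W_{13}+bW_{23},\\
g'(e)&=g(e)+(1+W_{12})s+b\,\partial s+W_{12}s=b\,g'(x).
\end{align*}
Let $\bar g$ agree with $g$ outside the blocks, and set
\[ \bar g(e)=b,\qquad \bar g(f)=g'(f)+W_{14}+bW_{24}. \]
By \eqref{eq:Phi}, we have $\bar g\Phi=g'$ as algebra maps.

It remains to see that $\bar g$ is a chain map. It commutes with the differentials on the generators outside the blocks, and on $e$ by the choice of $b$. It also does so on $\Phi(f)$, because $\Phi$ and $\bar g\Phi$ are chain maps. Hence it does so on $f=\Phi(f)+w_{14}+ew_{24}$.
\end{proof}

\begin{remark}
Simultaneity enters in Lemma~\ref{lem:Phi}(2): the elements $w_{12}$ for all of the handles are cycles in the single algebra $\A(\Gamma_+)$. A handle in an earlier round gives a cycle in $\A(\Gamma_-)$, whose class need not come from $\A(\Gamma_+)$.
\end{remark}

\subsection{Passing ghosts through rounds}

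\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $\Gamma_0=K_m,\Gamma_1,\dots,\Gamma_d=\Gamma$, with $d\leq m$, be links such that $\Gamma_j$ is obtained from $\Gamma_{j+1}$ by a graded round. Let $\Phi_j:\A(\Gamma_j)\to\A(\Gamma_{j+1})$ be the map of Lemma~\ref{lem:Phi}. We suppress the homotopy equivalences induced by isotopies. They induce bijections on $\Aug$, and a ghost remains a ghost after composing with a DGA map on either side.

Choose $\varepsilon_d\in\Aug(\Gamma)$, and put $\varepsilon_j=\Phi_j^*\varepsilon_{j+1}$. Starting from $\delta_0=\varepsilon_0$, the hypothesis supplies classes $\delta_j\in\Aug(K_{m-j})$ and graded ghosts
\[ \pi_j:\A(K_{m-j})\to\A(K_{m-j-1}),\qquad 0\leq j<m, \]
such that $\pi_j^*$ is injective and $\pi_j^*\delta_{j+1}=\delta_j$.

We claim that for $0\leq j\leq d$, there is a graded DGA map $g_j:\A(\Gamma_j)\to\A(K_{m-j})$ such that $g_j^*$ is injective and $g_j^*\delta_j=\varepsilon_j$. Take $g_0$ to be the identity. Given $g_j$ with $j<d$, consider the ghost $g=\pi_jg_j$. Its pullback is injective, and
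\[ g^*\delta_{j+1}=\varepsilon_j=\Phi_j^*\varepsilon_{j+1}. \]
In each block of the round, $w_{12}$ is a cycle, so $g(w_{12})$ is homologous to a constant $\lambda$. Applying $\delta_{j+1}$ gives
\[ \lambda=\delta_{j+1}(g(w_{12}))=\varepsilon_{j+1}(\Phi_j(w_{12}))=\varepsilon_{j+1}(1+\partial_-e)=1. \]
Lemma~\ref{lem:Phi}(2) now yields $g_{j+1}$ with $g^*=\Phi_j^*g_{j+1}^*$. Since $g^*$ is injective, so is $g_{j+1}^*$. Since $\Phi_j^*$ is injective, $g_{j+1}^*\delta_{j+1}=\varepsilon_{j+1}$. This proves the claim.

Finally, $g_d^*\pi_d^*\cdots\pi_{m-1}^*$ is an injection of $\Aug(K_0)$ into $\Aug(\Gamma)$.
\end{proof}

\section{Satellite construction of ghosts}
\label{sec:shield}

We next place a slice knot alongside a given knot $K$ in a way that hides all of the cycles of $\A(K)$.

\begin{definition}
Let $K$ be a component of a link $K\cup J$, colored by the two colors $K$ and $J$. We say that $J$ \textbf{shields} $K$ if, for every cycle $z$ of type $(K,K)$, the cycle $z|_K$ is homologous to a constant in $\A(K)$.
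\end{definition}

By Section~\ref{ssec:colors}, shielding is invariant under Legendrian isotopy of the colored link. Gradings play no role in this section.

\subsection{Reeb push-offs}
\label{ssec:two-copy}

\begin{lemma}\label{lem:two-copy}
Every Legendrian knot is shielded by its Reeb push-off.
\end{lemma}

\begin{proof}
We use the DGA $\A^{(2)}$ of the Lagrangian projection $2$-copy of $K$, as computed in \cite[Proposition~4.14]{NRSSZ}, reduced modulo $2$ and with the base point variables set to $1$. For each generator $a$ of $\A(K)$, it has four generators $a^{ij}$ of type $(i,j)$, where $i,j\in\{1,2\}$. It also has two generators $p,q$ of type $(1,2)$, both of which are cycles. Writing $A=(a^{ij})$ and $Y=\left(\begin{smallmatrix}0&q\\0&0\end{smallmatrix}\right)$, we have
\[ \partial A=\Psi(\partial a)+YA+AY. \]
Here $\Psi$ replaces each generator by its matrix, and inserts $\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)^{\pm1}$ whenever the boundary of a disk passes the base point.

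Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $H=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Give the matrix algebra $M_2(\A(K))$ the differential
\[ DM=\partial M+EM+ME. \]
We have $DH=I$, so $D(HM)=M$ for every $D$-cycle $M$. A DGA map $\varphi:\A(K)\to(M_2(\A(K)),D)$ determines a DGA map $\hat\varphi:\A^{(2)}\to\A(K)$ by
\[ \hat\varphi(A)=\varphi(a),\qquad \hat\varphi(p)=0,\qquad\hat\varphi(q)=1. \]
Indeed, $\hat\varphi(\partial A)=D\varphi(a)+E\varphi(a)+\varphi(a)E=\partial\varphi(a)$. Similarly, a homotopy $h$ between two such maps determines a homotopy $\hat h$ between the corresponding maps of $\A^{(2)}$. We set $\hat h(A)=h(a)$ and $\hat h(p)=\hat h(q)=0$, and observe that
\[ \partial\hat h(A)+\hat h(\partial A)=Dh(a)+h(\partial a). \]

One such map is $\varphi(a)=aI$. Define a second map $\chi$, and a homotopy $h$ from $\varphi$ to $\chi$, by induction on the generators:
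\[ \chi(a)=H\chi(\partial a),\qquad h(a)=H\bigl(\varphi(a)+\chi(a)+h(\partial a)\bigr). \]
In each formula, the factor following $H$ is a $D$-cycle by induction. Hence $D\chi(a)=\chi(\partial a)$ and $Dh(a)=\varphi(a)+\chi(a)+h(\partial a)$, as required.

The map $\chi$ takes values in $M_2(\F)$, so $\hat\chi$ takes values in $\F$. For any cycle $z\in\A^{(2)}$, it follows that
\[ \hat\varphi(z)=\hat\chi(z)+\partial\hat h(z) \]
is homologous to a constant. A word of type $(i,i)$ that contains a mixed chord must contain some $a^{21}$, and $\hat\varphi(a^{21})=0$. So if $z$ has type $(i,i)$, then $\hat\varphi(z)$ is the restriction of $z$ to the $i$th copy.
\end{proof}

\subsection{From shields to ghosts}

\begin{lemma}\label{lem:kunneth}
Let $\Gamma$ be a colored link in which every color has an augmentation, and let $K$ be one of the colors. Suppose that $z|_K$ is homologous to a constant for every cycle $z$ of type $(K,K)$. Then $\pi_\eta:\A(\Gamma)\to\A(K)$ is a ghost for every choice of $\eta$.
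\end{lemma}

\begin{proof}
Choose an augmentation $\delta$ of $\A(K)$, and put $\varepsilon=\delta\pi_\eta$. Replace each generator $a$ by $\bar a=a+\varepsilon(a)$. The map $\varepsilon$ vanishes on mixed chords and on boundaries. Therefore $\partial\bar a$ is a sum of \emph{nonempty} words in the new generators, each of the same type as $a$.

It follows that the span $C_{st}$ of the nonempty words of type $(s,t)$ in the new generators is a subcomplex. Cutting each word wherever the colors of two consecutive letters fail to match gives an isomorphism of complexes
\[ \A(\Gamma)\cong\F\oplus\bigoplus C_{s_1t_1}\otimes\cdots\otimes C_{s_kt_k}, \]
where the sum is over $k\geq1$ and all sequences with $t_i\neq s_{i+1}$. By the K\"unneth formula, the homology of $\A(\Gamma)$ is generated as a unital algebra by the classes of cycles in the subcomplexes $C_{st}$.

The map $\pi_\eta$ kills $\bar a$ unless $a$ is a pure chord of $K$. So it kills $C_{st}$ unless $s=t=K$. It sends a cycle $z\in C_{KK}$ to $z|_K$, which is homologous to a constant.
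\end{proof}

A Reeb push-off is as complicated as the knot itself. The next lemma lets us replace it by a shield that is easier to remove.

\begin{lemma}\label{lem:inherit}
Suppose that $K\cup J_+$ is obtained from $K\cup J_-$ by a $1$-handle attached to $J_-$. If $J_-$ shields $K$, then so does $J_+$.
\end{lemma}

\begin{proof}
Use the fronts of Lemma~\ref{lem:normal}. None of the four strands in the block lies on $K$. The map $\Phi$ of \eqref{eq:Phi} therefore preserves types, and it fixes both the mixed chords and the pure chords of $K$. If $z$ is a cycle of type $(K,K)$, then so is $\Phi(z)$, and $\Phi(z)|_K=z|_K$.
\end{proof}

\subsection{The pattern}

Consider the $2$-stranded tangle
\begin{equation}\label{eq:Q}
Q=l_3\;\sigma_2\sigma_1\sigma_1\sigma_2\;\sigma_2\sigma_3\sigma_3\sigma_2\;r_1.
\end{equation}
It consists of two fingers, one entering from each side, each of which pierces the other. Its closure in $J^1S^1$ is a knot of winding number zero. The tangle can be pinched in two ways: one removes it from the core of the solid torus, and the other leaves strands parallel to the core.

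\begin{lemma}\label{lem:Q}
The tangle $Q$ has the following properties.
\begin{enumerate}
\item The closure of $r_1l_1Q$ in $J^1S^1$ is isotopic to $\Upsilon\sqcup\Upsilon$ in a ball.
\item $Q$ is obtained from $\sigma_1\,l_1r_1\,\sigma_1$ by two successive $1$-handles.
\end{enumerate}
\end{lemma}

\begin{proof}
After rotating the circle, the closure in (1) is the closed front
\[ l_1Qr_1=l_1\,(l_1\sigma_2\sigma_1\sigma_1\sigma_2)\,(\sigma_2\sigma_3\sigma_3\sigma_2r_3)\,r_1
=l_1\,(l_2\sigma_1\sigma_2)\,(\sigma_2\sigma_3r_2)\,r_1=l_1l_1r_3r_1. \]
This is the standard unlink. For (2), Lemma~\ref{lem:words}(2) shows that $Q$ is obtained by two $1$-handles from
\[ l_3(\sigma_2\sigma_1\sigma_2)(\sigma_2\sigma_3\sigma_2)r_1
=l_3(\sigma_1\sigma_2\sigma_1)(\sigma_3\sigma_2\sigma_3)r_1
=\sigma_1\,(l_3\sigma_2\sigma_3\sigma_1\sigma_2)\,r_1\,\sigma_1, \]
and $l_3\sigma_2\sigma_3\sigma_1\sigma_2=l_2\sigma_1\sigma_2=l_1$.
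\end{proof}

Let $\Pi$ be the $3$-stranded tangle consisting of $Q$ above one trivial strand. The satellite $\Sigma(K,\Pi)$ has two components. The trivial strand gives a copy of $K$, and we call the other component $J_K$.

\begin{proposition}\label{prop:shield}
If $K$ has an augmentation, then $\pi_\eta:\A(K\cup J_K)\to\A(K)$ is a ghost for every augmentation $\eta$ of $\A(J_K)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Q}(2), the link $K\cup J_K$ arises from a link
\[ \Gamma=K\cup K'\cup K''\cup\Upsilon \]
by two $1$-handles away from $K$. Here $K'$ and $K''$ come from the two strands of $\sigma_1^2$. In the pattern, each of these is the $1$-jet of a function lying above the trivial strand. Thus $K\cup K'$ is isotopic to the union of $K$ and its Reeb push-off, and all four components of $\Gamma$ have augmentations.

Color $\Gamma$ by its components, and let $z$ be a cycle of type $(K,K)$. Deleting the words of $z$ that involve $K''$ or $\Upsilon$ gives a cycle of type $(K,K)$ in $\A(K\cup K')$, with the same restriction to $K$. By Lemma~\ref{lem:two-copy}, that restriction is homologous to a constant. Lemma~\ref{lem:kunneth} shows that $\pi_{\eta'}:\A(\Gamma)\to\A(K)$ is a ghost, for any choice $\eta'$ of augmentations of the other three components.

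Now color $\Gamma$ by $K$ and its complement. For a cycle $z$ of type $(K,K)$ in this coarser coloring, we still have $z|_K=\pi_{\eta'}(z)$. Hence $K'\cup K''\cup\Upsilon$ shields $K$. Two applications of Lemma~\ref{lem:inherit} show that $J_K$ shields $K$, and Lemma~\ref{lem:kunneth} completes the proof.
\end{proof}

\section{Knots of prescribed depth}
\label{sec:knots}

To iterate Proposition~\ref{prop:shield}, we must turn the link $K\cup J_K$ into a knot. We must also ensure that \emph{every} augmentation of that knot factors through one of our ghosts. A single band that shifts the Maslov potential by a large amount achieves both.

\subsection{Joining two components}

\begin{lemma}\label{lem:join}
Let $K\cup J$ be a link of two knots of rotation number zero. Suppose it has a front $uv$ in which $u$ contains no right cusps. Then there is a knot $K\bowtie J$ of rotation number zero such that:
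\begin{enumerate}
\item its front is obtained from $uv$ by an isotopy and one $1$-handle, both supported to the right of $u$; and
\item for some Maslov potential on $K\cup J$, there is a graded DGA map $\Phi:\A(K\bowtie J)\to\A(K\cup J)$ such that every graded augmentation of $K\bowtie J$ has the form $\delta\pi_\eta\Phi$, where $\delta$ and $\eta$ are graded augmentations of $K$ and $J$. The homotopy class of $\delta\pi_\eta\Phi$ determines those of $\delta$ and $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Raise each right cusp of $J$ to the top of the diagram, lower each right cusp of $K$ to the bottom, and slide them all to the far right. The front is now simple, and at its right end the strands of $J$ lie above those of $K$. Fix a Maslov potential.

Suppose the lowest strand of $J$ at the right end is strand $i$. Insert $l_{i+1}\sigma_ir_{i+1}$ on that strand, just before the right cusps. The front remains simple and gains no mixed crossings, while the potential of the lowest strand of $J$ drops by $1$. Do this $N$ times.

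Now add a constant to the potential on $J$ so that, at the right end, the lowest strand of $J$ and the highest strand of $K$ have equal potential. The constant grows linearly in $N$, whereas the set of mixed crossings is fixed. For large $N$, every mixed crossing therefore has degree of absolute value at least $2$.

Define $K\bowtie J$ by inserting a crossing $x$ between these two strands, just before the right cusps. By Lemma~\ref{lem:words}(1), this is a $1$-handle. It joins the two components and respects the potential, so the result is a knot of rotation number zero. This proves (1). The two fronts have the form in Lemma~\ref{lem:normal}, and we take $\Phi$ from \eqref{eq:Phi}.

Let $\varepsilon$ be a graded augmentation of $K\bowtie J$. For degree reasons, it vanishes on all crossings that are mixed in $K\cup J$. So it vanishes on $w_{13}$ and $w_{24}$, which have type $(J,K)$. Equation \eqref{eq:block} then forces
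\[ \varepsilon(x)=\varepsilon(w_{12})=\varepsilon(w_{34})=1. \]
Thus the values of $\varepsilon$ on the crossings other than $x$ define a graded augmentation of $K\cup J$ that kills the mixed chords. Such an augmentation has the form $\delta\pi_\eta$, where $\delta$ and $\eta$ are given by the values on the pure chords. It sends $\Phi(x)$ to $1$, so $\varepsilon=\delta\pi_\eta\Phi$.

Finally, a graded homotopy between two augmentations of $K\bowtie J$ vanishes on the mixed crossings, since none has degree $-1$. As both augmentations vanish there too, the homotopy vanishes on every word containing a mixed crossing. Its values on the pure crossings therefore define homotopies between the corresponding augmentations of $K$ and of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghost}]
The front of $K$ begins with a left cusp. Let $u$ be the $3$-copy of this cusp, and insert $\Pi$ into the upper branch immediately after $u$. This gives a front $uv$ for $K\cup J_K$, and $u$ has no right cusps. By Lemma~\ref{lem:Q}(1), the front $u\,r_1l_1\,v$ represents the split link $K\sqcup\Upsilon\sqcup\Upsilon$.

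In particular, $J_K$ arises from $\Upsilon\sqcup\Upsilon$ by one $1$-handle joining the two components, and we may choose potentials that make this handle graded. So $J_K$ has rotation number zero, and it has a graded augmentation by Lemma~\ref{lem:Phi}. Define
\[ \Theta(K)=K\bowtie J_K. \]

All of the changes in Lemma~\ref{lem:join}(1) take place within $v$. Hence the pinch at the end of $u$ and the pinch undoing the joining handle occur in disjoint disks of a single front of $\Theta(K)$. Performing both gives a front isotopic to $u\,r_1l_1\,v$. This proves (1).

By Lemma~\ref{lem:join}(2), the set $\Aug(\Theta(K))$ is nonempty, and each of its classes lies in the image of $\pi^*$ for some graded map $\pi=\pi_\eta\Phi$. The same lemma shows that $\pi^*$ is injective. By Proposition~\ref{prop:shield}, the map $\pi$ is a ghost.
\end{proof}

\subsection{The first step}

To begin the iteration, we need a slice knot with more augmentations than the unknot. It plays the part that $m(9_{46})$ plays in \cite{Chantraine}, and we check what we need directly.

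\begin{lemma}\label{lem:seed}
The knot $P=\Sigma(\Upsilon,Q)$ has rotation number zero and satisfies $|\Aug(P)|\geq2$.
\end{lemma}

\begin{proof}
The knot has the simple front
\[ l_1l_3\sigma_2\;Q\;\sigma_2r_1r_1
=l_1l_3\sigma_2\;l_3\,\sigma_2\sigma_1\sigma_1\sigma_2\sigma_2\sigma_3\sigma_3\sigma_2\;\sigma_4\;r_1r_1r_1. \]
It has a Maslov potential with values $(2,1,2,1,1,0)$ just after the third left cusp. Label the crossings $a_1,\dots,a_{10}$ from left to right. Their degrees are
\[ 0,\ -1,\ 0,\ 0,\ 1,\ -1,\ 0,\ 0,\ 1,\ 0. \]
Let $\varepsilon$ equal $1$ on $a_1,a_{10}$, let $\varepsilon'$ equal $1$ on $a_3,a_4,a_8$, and let both vanish on all other generators. The table below, computed from \eqref{eq:recursion}, lists the pairs $ij$ for which $w_{ij}$ is sent to $1$.
\[
\begin{array}{l|l|l}
\text{just before} & \varepsilon & \varepsilon'\\ \hline
a_2\ (\sigma_2) & 12,15,26,34,56 & 15,26,34\\
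a_3\ (\sigma_1) & 13,15,24,36,56 & 15,24,36\\
a_4\ (\sigma_1) & 14,23,25,36,56 & 14,24,25,36\\
a_5\ (\sigma_2) & 13,15,24,36,56 & 14,15,25,36\\
a_6\ (\sigma_2) & 12,15,26,34,56 & 14,15,26,35\\
a_7\ (\sigma_3) & 13,15,24,36,56 & 14,15,25,36\\
a_8\ (\sigma_3) & 14,15,23,46,56 & 13,15,25,46\\
a_9\ (\sigma_2) & 13,15,24,36,56 & 13,14,15,25,36,46\\
a_{10}\ (\sigma_4) & 12,15,26,34,56 & 12,14,15,26,35,46\\
\text{the right cusps} & 12,14,26,34,35,46,56 & 12,14,15,26,34,56
\end{array}
\]
The pair $k,k+1$ is absent before each crossing $\sigma_k$, and the pairs $12$, $34$, $56$ are present at the end. Also $\partial a_1=0$. So both maps are graded augmentations. They differ on the cycle $a_1$, and hence are not homotopic.
\end{proof}

\subsection{Iterating the construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw $\Lambda$ to the right of the front of $P$, and apply Lemma~\ref{lem:join} to this split link with $u=l_1l_3\sigma_2$. Set $\Lambda_1=\Lambda\bowtie P$. By Lemma~\ref{lem:Q}(1), pinching the top two strands at the end of $u$ turns $P$ into $\Upsilon\sqcup\Upsilon$. As in the proof of Theorem~\ref{thm:ghost}, it follows that $\Lambda_1$ is obtained from $\Lambda\sqcup\Upsilon\sqcup\Upsilon$ by one round of two $1$-handles. Lemmas~\ref{lem:join}(2) and~\ref{lem:seed} give
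\begin{equation}\label{eq:double}
|\Aug(\Lambda_1)|\geq2\,|\Aug(\Lambda)|>|\Aug(\Lambda)|.
\end{equation}

Define $\Lambda_{j+1}=\Theta(\Lambda_j)$ for $j\geq1$. Each step is a concordance consisting of two $0$-handles and one round. Creating all of the unknots at the start shows that $\depth(\Lambda,\Lambda_n)\leq n$.

Suppose that some concordance from $\Lambda$ to $\Lambda_n$ consists of $0$-handles followed by at most $n-1$ rounds. Let $\Gamma=\Lambda\sqcup\Upsilon\sqcup\cdots\sqcup\Upsilon$ be the link after the $0$-handles. The surface is an annulus, so it has equally many $0$- and $1$-handles. Since $\Lambda_n$ is connected, each $1$-handle must join two distinct components. We may therefore choose the potentials on the unknots so that all of the rounds are graded.

By Lemma~\ref{lem:crossings}, $|\Aug(\Gamma)|=|\Aug(\Lambda)|>0$. Theorem~\ref{thm:ghost}(2) allows us to apply Proposition~\ref{prop:bound} with $m=n-1$ and $K_j=\Lambda_{j+1}$. We obtain $|\Aug(\Lambda)|\geq|\Aug(\Lambda_1)|$, contradicting \eqref{eq:double}.
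\end{proof}

\section{Higher genus and Property A}
\label{sec:genus}

Proposition~\ref{prop:bound} places no restriction on the topology of the cobordism. We used the concordance hypothesis only to obtain a grading, so the phenomenon persists for graded fillings of every genus.

\begin{corollary}\label{cor:genus}
For all $g,n\geq1$, there is a Legendrian knot that has a decomposable filling of genus $g$ built from graded rounds, but that cannot be obtained from a standard unlink by $n$ or fewer graded rounds.
\end{corollary}

\begin{proof}
Let $T=l_1l_3\sigma_2^{2g+1}r_1r_1$ be the maximal $(2,2g+1)$ torus knot. By Lemma~\ref{lem:words}(2), it arises from the unknot $l_1l_3\sigma_2r_1r_1$ by $2g$ graded $1$-handles. Sending only the first crossing to $1$, or only the last, gives two graded augmentations. They are not homotopic, because no generator has degree $-1$.

By Theorem~\ref{thm:ghost}(1), the iterate $\Theta^n(T)$ has a filling of genus $g$ built from graded rounds. A standard unlink has exactly one graded augmentation, so Proposition~\ref{prop:bound}, applied to $K_j=\Theta^j(T)$, gives the lower bound.
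\end{proof}

We close with two limitations. First, our examples are designed around the shielding property. We do not decide whether the smaller candidates proposed in \cite{Breen}, which are satellites of $m(9_{46})$, have depth greater than one.

Second, the order of handles also enters the decomposable satellite construction of Guadagni, Sabloff, and Yacavone \cite{GSY}. Their Property~A asks that every $1$-handle which splits a component be connected to the negative end by a descending path. A cobordism between knots with a single round can be ordered to have this property: first attach handles that merge all of the components, and then attach the rest. A general rearrangement principle would thus have made Property~A automatic. Theorem~\ref{thm:main} shows that there is no such principle, but it does not settle whether Property~A can always be achieved by other means.

\end{document}
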